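\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,palatino,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{mques}{Motivating Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\dfn#1{{\em #1}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\maxtb{\overline{tb}}

\begin{document}

\title[Links with Prescribed Symmetries and Components]{Legendrian and Transverse Links with Prescribed Symmetries and Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
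We show that every subgroup of $S_n$ is the group of permutations realized by Legendrian isotopies of some prime $n$-component Legendrian link in the standard contact $3$-sphere. The same holds for transverse links, although the corresponding statement for smooth links is false. More generally, we determine all possible patterns of isotopies among the sublinks of a Legendrian or transverse link.

We also show that there is no general constraint on which Legendrian knots can be assembled into a link of a given smooth type, or in how many ways: every finite table of multiplicities occurs. The existence part of this statement holds for transverse links as well. The proofs rest on a classification theorem for Legendrian torus links with local knots tied in their components.
\end{abstract}

\maketitle

\section{Introduction}

The components of a Legendrian link constrain one another in ways that have no smooth counterpart. Dalton, Etnyre, and Traynor \cite{DET} organized the study of these constraints around three problems about a given smooth link type: which Legendrian knots can be its components, how many representatives it has, and which of its symmetries are Legendrian. They solved all three for torus links and for many cable links, and found orderly answers. In this paper we decide how much of that order is present in general.

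\begin{mques}
Let the link type vary over all $n$-component links in $(S^3,\xi_{std})$.
\begin{enumerate}
\item {\em Realization:} What can the set of $n$-tuples of Legendrian knots that assemble into the link look like?
\item {\em Counting:} How can the number of ways to assemble a tuple depend on the tuple?
\item {\em Symmetry:} Which subgroups of $S_n$ occur as the group of permutations of the components realized by Legendrian, or transverse, isotopies?
\end{enumerate}
\end{mques}

\noindent
{\bf History:} Traynor \cite{Traynor} found a Legendrian link in $J^1(S^1)$ whose two components can be exchanged smoothly but not by a Legendrian isotopy; see also \cite{DG10, NT}. In $S^3$, Mishachev \cite{Mishachev} proved that the $n$-copy of a Legendrian unknot admits only cyclic permutations, and Ng \cite{Ng} found a $2$-copy whose components cannot be exchanged. The classifications of torus and cable links in \cite{DET}, and their extension by Chatterjee, Etnyre, Min, and Rodewald \cite{CEMR}, give infinite families of such examples. In these classifications the obstruction to a permutation is a linear or cyclic order on some of the components. Thus it is visible on a sublink with at most three components, and the resulting group is a product of symmetric groups and at most one cyclic group. For the transverse links classified in \cite{DET}, the self-linking number is the only obstruction.

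For smooth links the symmetry question goes back to Fox and Whitten \cite{Whitten}. Livingston \cite{Livingston} showed that not every group occurs: for $n\geq 6$, the permutations realized by smooth isotopies of an unoriented $n$-component link never form the alternating group $A_n$.

Restrictions on the components of a Legendrian link were found by Mohnke \cite{Mohnke} and in \cite{DET}, and restrictions beyond the classical invariants in \cite{CEMR}. Smoothly isotopic Legendrian links that have the same components but are not Legendrian isotopic appear in \cite{JT, CEMR}.

\vskip .1in
\noindent
{\bf New results:} We show that every finite pattern occurs in each of the three questions. In particular, we find the following phenomena.
\begin{enumerate}
\item Every finite permutation group is the symmetry group of a Legendrian link and of a transverse link. No auxiliary components are needed.
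\item The obstruction to a Legendrian or transverse isotopy can involve all $n$ components, and vanish as soon as any one of them is deleted.
\item The number of ways to assemble Legendrian knots into a link can be an arbitrary function of the knots, even when their classical invariants are fixed.
\end{enumerate}

\subsection{Symmetries}
Links are ordered and oriented unless we say otherwise. For a Legendrian link $\Lambda=(\Lambda_1,\dots,\Lambda_n)$, let $\cP(\Lambda)$ be the set of bijections $g\colon I\to I'$ between subsets of $\{1,\dots,n\}$ for which some Legendrian isotopy of the sublink $\bigcup_{i\in I}\Lambda_i$ takes each $\Lambda_i$ to $\Lambda_{g(i)}$. Define $\cP(\cT)$ for a transverse link $\cT$ in the same way. These sets contain the identity and are closed under restriction, inversion, and composition. We call any such set of partial bijections a \dfn{pseudogroup}. Our main theorem says that there are no further conditions.

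\begin{theorem}[Prescribed Symmetries]\label{main}
Let $\cP$ be a pseudogroup on $\{1,\dots,n\}$. There is an $n$-component Legendrian link $\Lambda$ in $(S^3,\xi_{std})$, with transverse push-off $\cT$, such that
\[
\cP(\Lambda)=\cP(\cT)=\cP.
\]
Moreover:
\begin{enumerate}
\item every permutation of the components is realized by a smooth isotopy;
\item the link is prime and non-split, and each component has genus one, $tb=1$, and $r=0$, so the Thurston-Bennequin and self-linking numbers are maximal; and
\item $\cP(\Lambda)$ does not change if the orientations of the components are ignored.
\end{enumerate}
\end{theorem}

A subgroup of $S_n$, together with all bijections between proper subsets, is a pseudogroup. This gives the following answer to the symmetry question.

\begin{corollary}\label{groups}
For every subgroup $G$ of $S_n$ there is a prime $n$-component Legendrian link for which a permutation is realized by a Legendrian isotopy if and only if it lies in $G$, while every bijection between proper sublinks is realized. The same holds for transverse links.
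\end{corollary}

\begin{example}
Taking $G=A_n$ gives links that, like the fifteen puzzle, admit exactly the even permutations. By \cite{Livingston}, no unoriented smooth link with $n\geq 6$ behaves in this way. Taking $G$ trivial gives $n!$ distinct ordered transverse links, with the same smooth type and self-linking numbers, that all become isotopic when the $i$th component is deleted, for any $i$.
\end{example}

\subsection{Realization and Counting}
The first two questions are answered together.

\begin{theorem}[Prescribed Components]\label{count}
Let $n\geq 2$, let $Y_1,\dots,Y_n$ be finite non-empty sets, and let $\nu\colon Y_1\times\dots\times Y_n\to\Z_{\geq0}$ be any function. There is a link type $\cL$, whose components have distinct knot types $K_1,\dots,K_n$, and there are Legendrian representatives $\Lambda_{i,y}$ of $K_i$, for $y\in Y_i$, with the following properties.
\begin{enumerate}
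\item For each $i$, the knots $\Lambda_{i,y}$ have the same $tb$ and $r$, and no two are Legendrian isotopic.
\item Up to Legendrian isotopy, $\cL$ has exactly $\nu(y_1,\dots,y_n)$ representatives with components isotopic to $\Lambda_{1,y_1},\dots,\Lambda_{n,y_n}$.
\item $\cL$ has no other representatives with these classical invariants.
\end{enumerate}
\end{theorem}

Since the $K_i$ are distinct, the count is the same for ordered and unordered links.

\begin{theorem}[Prescribed Transverse Components]\label{transreal}
Let $n\geq2$ and let $R$ be any subset of $Y_1\times\dots\times Y_n$. There is a prime link type, and for each $i$ there are pairwise non-isotopic transverse representatives $\cT_{i,y}$, $y\in Y_i$, of its $i$th component, all with maximal self-linking number, such that $\cT_{1,y_1},\dots,\cT_{n,y_n}$ are the components of a transverse representative of the link if and only if $(y_1,\dots,y_n)\in R$.
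\end{theorem}

\begin{example}
Let $Y_i=\{0,1\}$ and let $R$ consist of the tuples with exactly one nonzero entry. Any $n-1$ of the knots $\cT_{i,0}$ can be assembled into the corresponding sublink, but all $n$ cannot be assembled into the link.
\end{example}

\subsection{Torus Links with Local Knots}
Our examples start from the $(n,-nq)$-torus link, whose components are unknots, with a connected sum of negative torus knots tied in each component. Theorem~\ref{classification} classifies the Legendrian representatives of this link, apart from one exceptional value of $tb$ for each component. They correspond to the connected components of an explicit finite graph. A vertex chooses a maximal representative of each torus knot summand, subject to linear inequalities that come from \cite{DET}. For $n=1$ this is the classification of sums of torus knots by Etnyre and Honda \cite{EH03}.

The key point is that a component of the torus link can be destabilized beyond $tb=-q$ only if the rotation numbers of all the other components are close enough to its own. This is the effect of the twisted $n$-copies discovered in \cite{DET}. We use it to make the components move in step. The combinatorial argument is related to subset sum reconfiguration \cite{ID, CDEHW}, and it uses the familiar encoding of sets by binary digits.

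To pass to prime links and to transverse links, we replace each component by the Whitehead double of a negative cable. Theorem~\ref{transfer} shows that the transverse type of the result remembers the original Legendrian link up to one stabilization. That a negative Legendrian cable of a uniformly thick knot remembers a stabilization of its companion was shown in \cite{CEMR}, and Legendrian Whitehead doubles were studied in \cite{NT, EV}.

The construction leaves two natural questions open.

\begin{question}
Can the links in Corollary~\ref{groups} be chosen to have unknotted components?
\end{question}

\begin{question}
If one also records reversals of orientation, does every subgroup of $(\Z/2)^n\rtimes S_n$ occur for a Legendrian link?
\end{question}

\subsection{Outline}
Section~\ref{sec:background} collects the results that we use. In Section~\ref{sec:local} we prove the classification theorem for torus links with local knots. In Section~\ref{sec:machines} we show how to choose the local knots so as to simulate a given colored graph. Section~\ref{sec:satellite} treats the satellite construction, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{main}, \ref{count}, and~\ref{transreal}.

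\section{Background and Preliminary Results}\label{sec:background}

We use convex surface theory as developed in \cite{Giroux, Honda, EH01}. We write $\cong$ for Legendrian or transverse isotopy of ordered oriented links, and $S_\pm$ for stabilization. For a link $\Lambda$, the link $S_+\Lambda$ is obtained by positively stabilizing every component once. When we call one link a stabilization of another, we allow any number of stabilizations, including none.

\subsection{Torus Knots and Links}
Every Legendrian unknot is a stabilization of the unknot $U$ with $tb=-1$, and is determined by $tb$ and $r$ \cite{EF}. By a \dfn{negative torus knot} we always mean a non-trivial one.

\begin{theorem}[Etnyre and Honda 2001, \cite{EH01}]\label{torusknots}
Let $m\geq1$ and $0<e<p$ with $\gcd(e,p)=1$. Legendrian $(p,-(mp+e))$-torus knots are determined by $tb$ and $r$. Each is a stabilization of one with $tb=-p(mp+e)$, and the rotation numbers of the latter are $pu\pm e$ for $u=-(m-1),-(m-3),\dots,m-1$.
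\end{theorem}

We call these maximal representatives \dfn{peaks}, and order them by rotation number. For coprime positive integers $e$ and $f$, let $J(e,f)$ be the knot with $p=e+f$ and $m=2$. It has four peaks, with rotation numbers
\begin{equation}\label{fourpeaks}
2w-(2e+f),\qquad w=0,\ e,\ e+f,\ 2e+f.
\end{equation}

We need the classification of $(n,-nq)$-torus links in the following form.

\begin{theorem}[Dalton, Etnyre, and Traynor 2024, \cite{DET}]\label{toruslinks}
Let $n\geq 1$ and $q\geq2$, and for each $i$ let $d_i$ and $\rho_i$ be integers of the same parity. There is a Legendrian $(n,-nq)$-torus link whose $i$th component has $tb=-1-d_i$ and $r=\rho_i$ if and only if
\begin{equation}\label{ineq}
|\rho_i|\leq d_i\ \text{ for all } i,\qquad |\rho_i-\rho_j|\leq d_i+d_j-2(q-1)\ \text{ for all } i\neq j.
\end{equation}
If no $d_i$ equals $q-1$, this ordered link is unique up to Legendrian isotopy.
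\end{theorem}

\begin{proof}
For $n=1$ this is the classification of unknots, so let $n\geq2$. By \cite[Theorem~1.2]{DET}, such an ordered link is determined by its classical invariants and the cyclic order of its components with $tb=-q$. This gives uniqueness.

Write the $i$th component as $S_+^{x_i}S_-^{y_i}U$, where $x_i=(d_i+\rho_i)/2$ and $y_i=(d_i-\rho_i)/2$. Then \eqref{ineq} says that $x_i,y_i\geq0$ and that $x_i+y_j\geq q-1$ for $i\neq j$. By \cite[Theorem~1.1]{DET}, the Legendrian $(n,-nq)$-torus links are the stabilizations of the $t$-twisted $n$-copies, $t\geq0$. In these, one component is $S_+^xS_-^yU$ and the others are $S_+^{x+t}S_-^{y+t}U$, where $x,y,t$ are any non-negative integers with $x+y+t=q-1$. All their stabilizations satisfy the inequalities.

Conversely, assume the inequalities and put $x=\min x_i$ and $y=\min y_i$. If $x+y\geq q-1$, we can stabilize a link with $t=0$. Otherwise both minima occur at the same index $i$. With $t=q-1-x-y$ we then have $x_j\geq x+t$ and $y_j\geq y+t$ for $j\neq i$, so we can stabilize a $t$-twisted $n$-copy.
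\end{proof}

\subsection{Solid Tori}
On the boundary of a solid torus in $S^3$, a curve running $p$ times along the Seifert longitude and $p'$ times along the meridian is a $(p,p')$-curve and has slope $p'/p$. The \dfn{slope} of a solid torus with convex boundary is that of its dividing curves. A \dfn{core} is a knot in the interior that is smoothly isotopic there to the oriented central circle. Nested solid tori are \dfn{concentric} if they differ by a collar. A solid torus with two dividing curves of integer slope $t$ is a \dfn{standard neighborhood} $N(\Lambda)$ of a Legendrian core $\Lambda$ with $tb=t$. We use the following standard facts; see \cite{Honda, EH01, DG07}.

\begin{itemize}
\item[(N1)] Every Legendrian core of $N(\Lambda)$ is a stabilization of $\Lambda$, and is determined up to Legendrian isotopy in $N(\Lambda)$ by $tb$ and $r$.
\item[(N2)] If $V\subset V'$ are concentric with slopes $s$ and $s'$, then $s\leq s'$. Each rational slope in $(s,s')$ is realized between their boundaries, and each rational slope less than $s$ is realized inside $V$, by a boundary-parallel convex torus with two dividing curves.
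\item[(N3)] On a solid torus with two dividing curves of a given slope, a universally tight contact structure is unique up to isotopy and reversal of coorientation.
\end{itemize}

A knot type is \dfn{uniformly thick} if every solid torus representing it lies concentrically in a standard neighborhood of a representative with maximal Thurston-Bennequin invariant $\maxtb$.

\begin{theorem}[Etnyre and Honda 2005, {\cite[Theorems~1.2--1.4]{EH05}}]\label{utp}
Negative torus knots are uniformly thick, and so are connected sums of uniformly thick knots. If $K$ is uniformly thick, then so is every cable knot of $K$ of slope less than $\maxtb(K)$.
\end{theorem}

\subsection{Connected Sums}
Take $U=S^3\cap\R^2\subset\mathbb C^2$ and $S_0=S^3\cap\{\operatorname{Re}z_1=0\}$. Let $S$ be a sphere meeting a Legendrian link $\Lambda$ transversely in two points. We call $S$ \dfn{standard} if a neighborhood of it is identified with a neighborhood of $S_0$ by a contactomorphism that takes $S$ to $S_0$ and $\Lambda$ to $U$, preserving orientations and coorientations. Cut along $S$ and cap off each side with a hemisphere of $(S^3,U)$. By the uniqueness of the tight ball \cite{Eliashberg}, we get two Legendrian links in $(S^3,\xi_{std})$, and $\Lambda$ is their connected sum.

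The connected sum along chosen components is well defined, and sums with several knots can be formed in any order \cite{EH03}. (This is stated there for knots, but the construction is local to the chosen components.) The unknot $U$ is a unit, $tb+1$ and $r$ are additive, and a stabilization can be moved from one summand to the other. The next lemma is implicit in \cite[Section~5]{EH03}.

\begin{lemma}\label{standard}
A sphere $S$ meeting $\Lambda$ transversely in two points can be made standard by a smooth isotopy of the pair $(S^3,\Lambda)$ supported in any given neighborhood of $S$.
\end{lemma}

\begin{proof}
Perturb $S$ so that its characteristic foliation is Morse-Smale and the two points lie on different leaves running from a source to a sink. The dividing set is a circle, and by sliding it along leaves we can make it pass through both points. Giroux flexibility, applied relative to a neighborhood of this circle and in a thin invariant neighborhood of $S$, gives $S$ the foliation of $S_0$ without creating intersections with $\Lambda$. We can arrange that the two points correspond to those of $U\cap S_0$, with the correct signs. This identifies neighborhoods of $S$ and $S_0$.

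Near each point choose coordinates with $\xi=\ker(dz-y\,dx)$ and $S=\{x=0\}$. Then $\Lambda$ and $U$ are the $1$-jets of two functions of $x$ that agree to first order at $0$. Interpolating with a cut-off function gives a small Legendrian isotopy of $\Lambda$ after which they agree near the point. Extend it to a contact isotopy and apply the inverse to $S$.
\end{proof}

\subsection{Discretization of Isotopy}
We use Colin's technique \cite{Colin} only in its simplest form.

\begin{lemma}\label{discrete}
Let $L$ be a link, let $V\subset S^3$ be a compact $3$-dimensional submanifold with boundary transverse to $L$, and let $\phi_s$, $s\in[0,1]$, be a smooth isotopy of $(S^3,L)$ starting at the identity. There is a sequence $V=V^0,V^1,\dots,V^k=\phi_1(V)$ in which consecutive terms are nested and differ by a collar of the pair $(\partial V,\partial V\cap L)$.
\end{lemma}

\begin{proof}
Let $V^-$ be $V$ with such a collar removed. If $s$ and $s'$ are close, then $\phi_s(V^-)$ lies in the interior of $\phi_{s'}(V)$ and the difference is a collar. Subdivide $[0,1]$ finely and alternate between images of $V$ and of $V^-$.
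\end{proof}

Each intermediate term can be changed near its boundary without affecting the conclusion. We may therefore take the intermediate boundaries to be convex or, in the setting of Lemma~\ref{standard}, standard.

\section{Torus Links with Local Knots}\label{sec:local}

In this section we reduce the classification of a family of Legendrian links to the connectivity of a finite graph.

Fix $n\geq1$ and $q\geq2$. For each $i$, let $\{J_a\}_{a\in\cA_i}$ be a finite set of at least two distinct negative torus knot types, and let $K_i$ be their connected sum. The index sets $\cA_i$ are disjoint, but the same knot type may be used for different $i$. Let
\[
\cL=\cL_q(K_1,\dots,K_n)
\]
be the $(n,-nq)$-torus link with $K_i$ summed into its $i$th component. Fix integers $tb_i$ and $r_i$ with $tb_i+r_i$ odd. Consider tuples $z=(z_a)$ in which each $z_a$ is the rotation number of a peak $J_a(z_a)$ of $J_a$, and set
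\begin{equation}\label{drho}
d_i=\sum_{a\in\cA_i}\bigl(\maxtb(J_a)+1\bigr)-1-tb_i,\qquad \rho_i(z)=r_i-\sum_{a\in\cA_i}z_a.
\end{equation}

\begin{definition}
The \dfn{configuration graph} $\cG$ has a vertex for each $z$ such that the numbers $d_i$ and $\rho_i(z)$ satisfy \eqref{ineq}. Two vertices are adjacent if they differ in exactly one coordinate, and the two peaks in that coordinate are consecutive.
\end{definition}

Assume that no $d_i$ equals $q-1$. For each vertex $z$, Theorem~\ref{toruslinks} gives a unique Legendrian torus link $L(z)$ with data $d_i,\rho_i(z)$. Let $\Lambda(z)$ be the result of summing the peaks $J_a(z_a)$ into the appropriate components of $L(z)$. Its $i$th component has invariants $tb_i$ and $r_i$. By the uniqueness of $L(z)$, this construction commutes with deleting and reordering components.

\begin{theorem}[Ordered Classification]\label{classification}
Assume that no $d_i$ equals $q-1$. The map $z\mapsto\Lambda(z)$ induces a bijection from the connected components of $\cG$ to the Legendrian isotopy classes of representatives of $\cL$ with invariants $tb_i$ and $r_i$.
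\end{theorem}

We first show that edges give isotopies. We then attach a connected subset of $\cG$ to each way of writing a link as a sum, and compare the different ways.

\begin{lemma}\label{edges}
If $z$ and $z'$ are adjacent, then $\Lambda(z)\cong\Lambda(z')$.
\end{lemma}

\begin{proof}
Say $z'_a=z_a+2k$, with $k>0$ and $a\in\cA_i$. Since $\max(|x|,|x-2k|)=|x-k|+k$, the inequalities \eqref{ineq} for $z$ and $z'$ imply those in which $(d_i,\rho_i(z))$ is replaced by $(d_i-k,\rho_i(z)-k)$. Let $L$ be a Legendrian torus link with these data. Applying $S_+^k$ to its $i$th component gives $L(z)$, and applying $S_-^k$ gives $L(z')$. Move these stabilizations to the summand $J_a$. The lemma follows because $S_+^kJ_a(z_a)\cong S_-^kJ_a(z'_a)$, by Theorem~\ref{torusknots}.
\end{proof}

Let $\Lambda$ represent $\cL$ with the given invariants. A \dfn{decomposition} of $\Lambda$ consists of a Legendrian $(n,-nq)$-torus link $L$ and Legendrian representatives $L_a$ of the $J_a$ whose sum is isotopic to $\Lambda$. Its \dfn{box} is the set of $z$ such that each $L_a$ is a stabilization of $J_a(z_a)$.

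\begin{lemma}\label{box}
The box of a decomposition is a non-empty connected set of vertices of $\cG$, and $\Lambda\cong\Lambda(z)$ for every $z$ in it.
\end{lemma}

\begin{proof}
By Theorem~\ref{torusknots}, the condition on $z_a$ is $|z_a-r(L_a)|\leq\maxtb(J_a)-tb(L_a)$, and it has a solution. So the box is a product of non-empty sets of consecutive peaks. Given $z$ in the box, move all the stabilizations from the $L_a$ to $L$. The resulting torus link has the data \eqref{drho}. Hence $z$ is a vertex, and this torus link is $L(z)$.
\end{proof}

A \dfn{splitting} of $\Lambda$ is a collection of disjoint balls $B_a$ such that, for $a\in\cA_i$, the ball $B_a$ meets $\Lambda$ in a single arc, which lies in $\Lambda_i$ and has knot type $J_a$. Splittings need not be unique up to isotopy, so we need a topological lemma.

\begin{lemma}\label{splittings}
Replacing all the balls of a splitting by trivial ball-arc pairs gives the $(n,-nq)$-torus link. Any two splittings are related by a sequence of the following moves:
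\begin{enumerate}
\item a smooth isotopy of the pair $(S^3,\Lambda)$;
\item the replacement of one ball by a ball that becomes isotopic to it after all the other balls are replaced by trivial pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of $\Lambda$ is the union of the exterior $M_0$ of the torus link, the exteriors $M_a$ of the $J_a$, and products $P_i\times S^1$ fibered by meridians. Here $P_i$ is a disk whose outer boundary corresponds to $\Lambda_i$, with one hole for each $a\in\cA_i$ and one for $M_0$. When $n=1$ we omit $M_0$ and its hole. The Seifert fibers of $M_0$ and of the $M_a$ are not meridians, so this is the JSJ decomposition \cite{JS, Johannson}; see also \cite{Budney}.

The spheres of a splitting meet the exterior in disjoint essential annuli with meridional boundary. These can be isotoped into the pieces $P_i\times S^1$ and made vertical there. The annulus of $B_a$ then lies over an arc that cuts off exactly the hole $a$. This proves the first assertion. It also shows that a splitting is determined up to isotopy by disjoint \dfn{tethers} in each $P_i$, that is, arcs from the outer boundary to the holes $a\in\cA_i$.

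Add a tether to the hole of $M_0$ when there is one. The braid group of the holes acts transitively on isotopy classes of complete systems of tethers, where endpoints may slide along the boundary. Each standard generator changes only one tether of the standard system. Hence any two systems are joined by changes of one tether at a time. A change of the added tether does not affect the splitting, and any other change replaces one ball $B_a$.

It remains to see that $B_a$ is unique up to isotopy when $J_a$ is the only local knot. If $n\geq2$, then $P_i$ is now a pair of pants, and its tether to the hole $a$ is unique. If $n=1$, then the complement of $B_a$ is a regular neighborhood of a subarc of the knot, and this too is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The map is well defined by Lemma~\ref{edges}. By Lemma~\ref{standard}, any representative $\Lambda$ has a splitting bounded by standard spheres, and this gives a decomposition. So the map is onto by Lemma~\ref{box}.

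We claim that the component of $\cG$ containing the box does not depend on the splitting. First suppose that $B\subset B'$ are balls with standard boundaries that differ by a collar, and let $L_a$ and $L'_a$ be the knots obtained by capping them off. Capping off the collar at both ends gives a Legendrian unknot, and $L'_a$ is the sum of this unknot with $L_a$. Thus $L_a'$ is a stabilization of $L_a$. It follows that enlarging some of the balls by collars can only enlarge the box, and so does not change the component.

By Lemma~\ref{discrete}, this proves the claim for splittings related by move~(1). For move~(2), make the unchanged balls standard and split off their summands. In the Legendrian link that remains, the old and new balls are isotopic, so Lemma~\ref{discrete} joins them by a sequence of nested balls with standard boundaries. Each of these, together with the summands already split off, gives a decomposition of $\Lambda$, and consecutive boxes are nested. This proves the claim.

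A contact isotopy carries standard spheres to standard spheres, so the component is an invariant of the Legendrian isotopy class. The splitting of $\Lambda(z)$ that comes from its construction has box $\{z\}$. Hence the map is injective.
\end{proof}

\section{Prescribing the Configuration Graph}\label{sec:machines}

We now specialize to the summands $J(e,f)$. In Subsection~\ref{ssec:machines} we restate the configuration graph in a form that allows real parameters. In Subsection~\ref{ssec:simulate} we choose the parameters.

\subsection{Machines}\label{ssec:machines}

\begin{definition}
A \dfn{machine} $\cM$ consists of a finite set of at least two \dfn{switches}, positive real numbers $e_a$ and $f_a$ for each switch $a$, and a real number $c$. A \dfn{state} $z$ puts each switch in position $0$, $1$, $2$, or $3$. In these positions the switch $a$ contributes
\[
0,\qquad e_a,\qquad e_a+f_a,\qquad 2e_a+f_a,
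\]
respectively. The \dfn{height} $w(z)$ is the sum of the contributions minus $c$.

Fix real numbers $0<\delta<b$. The graph $\cG(\cM_1,\dots,\cM_n)$ has a vertex for each tuple $(z_1,\dots,z_n)$ of states of the respective machines such that
\begin{equation}\label{machineineq}
0\leq w(z_i)\leq b,\qquad |w(z_i)-w(z_j)|\leq\delta\qquad\text{for all } i,j.
\end{equation}
An edge moves one switch of one machine by one position. A finite family of machines is \dfn{generic} if no height of a state equals $0$ or $b$, and no two heights, of the same or different machines, differ by exactly $\delta$.
\end{definition}

\begin{proposition}\label{realize}
Given a generic family of machines, there is an integer $q\geq2$, and for each machine $\cM$ there are integers $tb_\cM,r_\cM$ and a sum $K_\cM$ of distinct negative torus knots, with the following properties. Different machines have different knots. For any sequence $\cM_1,\dots,\cM_n$ from the family, with repetitions allowed, $\cG(\cM_1,\dots,\cM_n)$ is the configuration graph of $\cL_q(K_{\cM_1},\dots,K_{\cM_n})$ both for the invariants $(tb_{\cM_i},r_{\cM_i})$ and for the invariants $(tb_{\cM_i}-1,r_{\cM_i}+1)$. Theorem~\ref{classification} applies in both cases. In particular, for vertices $z$ and $z'$ the following are equivalent:
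\begin{enumerate}
\item $z$ and $z'$ lie in the same component;
\item $\Lambda(z)\cong\Lambda(z')$;
\item $S_+\Lambda(z)\cong S_+\Lambda(z')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply $b$, $\delta$, and the parameters of all the machines by a large number $\lambda$. By genericity, each of the finitely many possible inequalities \eqref{machineineq} now holds or fails by a margin proportional to $\lambda$. By the prime number theorem, we can replace all the $e_a$ and $f_a$ by distinct primes, and the other numbers by integers, changing each by $o(\lambda)$. For large $\lambda$ this does not change the graphs, and neither does replacing $(b,\delta)$ by $(b+1,\delta+1)$. We still have $0<\delta<b$.

Put $q=b-\delta+1$, and let $K_\cM$ be the sum of the knots $J(e_a,f_a)$. By \eqref{fourpeaks}, the states of $\cM$ correspond to the choices of peaks. Choose $tb_\cM$ so that $d=b$ in \eqref{drho}, and put
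\[
r_\cM=b+2c-\sum_a(2e_a+f_a).
\]
Then $\rho(z)=b-2w(z)$, which has the parity of $d$, and \eqref{ineq} becomes \eqref{machineineq}. For the second set of invariants we have
\begin{equation}\label{stabrho}
d=b+1,\qquad \rho(z)=b+1-2w(z),
\end{equation}
and \eqref{ineq} becomes \eqref{machineineq} with $(b+1,\delta+1)$ in place of $(b,\delta)$. In this case the link attached to $z$ is $S_+\Lambda(z)$. In both cases $d>q-1$.
\end{proof}

\subsection{Simulating a Colored Graph}\label{ssec:simulate}
Let $X$ be a finite simple graph with at least two vertices, and let $\kappa$ color its vertices by integers in $\{0,\dots,D\}$. A tuple of vertices is \dfn{monochromatic} if its entries have the same color. A \dfn{step} replaces a monochromatic tuple $(u_1,\dots,u_n)$ by a monochromatic tuple $(v_1,\dots,v_n)$ in which each $v_i$ is equal or adjacent to $u_i$.

\begin{proposition}\label{simulate}
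For every sufficiently large integer $E$, there is a machine $\cM$, generic for $b=2E+D+\frac23$ and $\delta=E+\frac12$, that has a state $z_v$ and a switch $p_v$ for each vertex $v$ of $X$, such that:
\begin{enumerate}
\item $w(z_v)=E+\kappa(v)+\frac13$;
\item $f_{p_v}$ contributes to the height of $z_u$ if and only if $u=v$; and
\item for every $n\geq1$, two monochromatic $n$-tuples $(u_i)$ and $(v_i)$ are joined by a sequence of steps if and only if $(z_{u_i})$ and $(z_{v_i})$ lie in the same component of $\cG(\cM,\dots,\cM)$.
\end{enumerate}
\end{proposition}

The machine stores a vertex of $X$ as a set of switches. It has a limited supply of tokens, and it can change the stored set only at switches that hold tokens. Moving a token is possible only when all $n$ machines store vertices of the same color.

\begin{proof}
{\bf The code.} Choose finite sets $F_v$, all of the same size $h\geq2$, such that for $u\neq v$
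\[
|F_u\cap F_v|=\begin{cases}2&\text{if $u$ and $v$ are adjacent,}\\0&\text{otherwise,}\end{cases}
\]
and such that each $F_v$ has an element $p_v$ lying in no other $F_u$. To do this, take two elements for each edge and pad with private elements. Let $F$ be the union of these sets. Note that $|F|\geq 2h-2$.

Give the elements $a\in F$ other than the $p_v$ the weights $f_a=(D+1)2^{j(a)}$, where the $j(a)$ are distinct non-negative integers. Let $A_0$ be the sum of these weights, and set
\[
A=2A_0+D+1,\qquad f_{p_v}=A+\kappa(v)-\sum_{a\in F_v\setminus\{p_v\}}f_a .
\]
For $I\subset F$ put $s(I)=\sum_{a\in I}f_a-A$. Then $s(F_v)=\kappa(v)$, and we claim that
\begin{equation}\label{code}
0\leq s(I)\leq D\quad\text{only if}\quad I=F_v\text{ for some } v.
\end{equation}
If $I$ contains no $p_v$, then $s(I)\leq A_0-A<0$. If it contains at least two, then $s(I)\geq 2(A-A_0)-A>D$. If it contains exactly one, say $p_v$, then $s(I)-\kappa(v)$ is a multiple of $D+1$, and by uniqueness of binary expansions it vanishes only for $I=F_v$. This proves \eqref{code}.

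\smallskip
\noindent{\bf The machine.} Let $E>2\max_I|s(I)|+D+1$. The switches are the elements of $F$, with $e_a=2E$ and the weights $f_a$ above, and one more switch $*$, with $e_*=E$. Set
\[
c=2E(2h-2)+A-\tfrac13,
\]
and let $f_*$ be an integer greater than $b+c$. All heights lie in $\Z+\frac13$, so the machine is generic. At a vertex of the graph, the switch $*$ is in a position $\epsilon\in\{0,1\}$.

Say that a switch of $F$ in position $0,1,2,3$ holds $0,1,1,2$ \dfn{tokens}, respectively, and that it is \dfn{on} in positions $2$ and $3$. Suppose a state has $\tau$ tokens in all, and let $I$ be the set of switches that are on. Then
\[
w=\ell E+s(I)+\tfrac13,\qquad\text{where}\quad \ell=2\bigl(\tau-(2h-2)\bigr)+\epsilon .
\]
We call $\ell$ the \dfn{level}. The condition $0\leq w\leq b$ holds in exactly the following cases:
\[
\begin{array}{llll}
\ell=0:&\tau=2h-2,&\epsilon=0,&s(I)\geq0;\\
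\ell=1:&\tau=2h-2,&\epsilon=1,&I\text{ arbitrary};\\
\ell=2:&\tau=2h-1,&\epsilon=0,&s(I)\leq D.
\end{array}
\]
Any two states of level $1$ have heights within $\delta$ of each other.

Say that a state \dfn{represents} $v$ if it has level $1$, has $I=F_v$, and has no switch in position $3$. Such a state is determined by the set of switches holding tokens, which can be any subset of $F$ that has size $2h-2$ and contains $F_v$. Let $z_v$ be any state representing $v$. Then (1) and (2) hold.

\smallskip
\noindent{\bf Steps give paths.} Suppose the $n$ machines represent vertices of one color $k$. We show that any one of them can move a token from a switch $a$ in position $1$ to a switch $a'$ in position $0$. Lower $*$, raise $a'$, lower $a$, and raise $*$. The machine passes through the levels $1,0,2,0,1$, with $s(I)=k\in[0,D]$ throughout. Its height stays within $E$ of the common height of the other machines. So this is a path in the graph. It follows that all tuples of states representing a given monochromatic tuple lie in one component.

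Now consider a step from $(u_i)$ to $(v_i)$. We have $|F_{u_i}\cup F_{v_i}|\leq 2h-2$, so we may first arrange that the $i$th machine has a token on each switch of this union. Moving switches between positions $1$ and $2$ then changes $F_{u_i}$ to $F_{v_i}$. All the machines stay at level $1$, so this too is a path.

\smallskip
\noindent{\bf Paths give steps.} Call an edge \dfn{long} if it changes the number of tokens on some switch. Suppose a long edge moves the $i$th machine. It does not change any of the sets $I_1,\dots,I_n$ of switches that are on. It changes the level by $2$, so it joins levels $0$ and $2$. Hence $0\leq s(I_i)\leq D$.

The height of any other machine $j$ is within $E+\frac12$ of both $s(I_i)+\frac13$ and $2E+s(I_i)+\frac13$. It therefore equals $E+s(I_i)+\frac13$, and by the choice of $E$ this gives $s(I_j)=s(I_i)$. By \eqref{code}, along a long edge we have
\[
(I_1,\dots,I_n)=(F_{x_1},\dots,F_{x_n})
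\]
for a monochromatic tuple $(x_1,\dots,x_n)$.

Given a path from $(z_{u_i})$ to $(z_{v_i})$, list $(u_i)$, then the tuples at its long edges in order, and then $(v_i)$. Let $(x_i)$ and $(x_i')$ be consecutive in this list. No token moves on the part of the path between them, and a switch that is on holds a token. Each machine has at most $2h-1$ tokens, so $|F_{x_i}\cup F_{x'_i}|\leq 2h-1$. Thus $F_{x_i}$ meets $F_{x_i'}$, which means that $x_i$ and $x_i'$ are equal or adjacent. The list is a sequence of steps.
\end{proof}

\section{Prime Links and Transverse Links}\label{sec:satellite}

The links constructed so far are composite and stabilized. In this section we convert them into prime links with maximal $tb$, in such a way that the information we need survives in the transverse push-off.

Let $\Lambda$ be a Legendrian knot with $tb=t$. The region between $N(\Lambda)$ and a standard neighborhood of $S_+\Lambda$ inside it contains a convex torus of slope $t-\frac12$. Let $C(\Lambda)$ be a Legendrian divide on this torus, oriented in the direction of $\Lambda$. It is a $(2,2t-1)$-cable, and by \cite[Lemmas~2.1 and~3.8]{EH05}
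\begin{equation}\label{cableinv}
tb(C(\Lambda))=4t-2,\qquad r(C(\Lambda))=2r(\Lambda)+1.
\end{equation}
Let $W(\Lambda)\subset N(C(\Lambda))\subset N(\Lambda)$ be the Legendrian Whitehead double of $C(\Lambda)$, obtained by joining the two strands of the $2$-copy with a clasp \cite{NT}. Smoothly, it is the Whitehead double taken with the contact framing of $C(\Lambda)$. It bounds a genus one surface in $N(C(\Lambda))$, and with either orientation it has $tb=1$ and $r=0$. So its transverse push-off $\cT(\Lambda)$ has self-linking number $1$.

We fix these patterns once and for all in a model neighborhood, and for a link we apply them to every component. The isotopy classes of $W(\Lambda)$ and $\cT(\Lambda)$ then depend only on that of $\Lambda$. The goal of this section is the following partial converse.

\begin{theorem}\label{transfer}
Let $\Lambda$ and $\Lambda'$ be Legendrian representatives of $\cL=\cL_q(K_1,\dots,K_n)$ whose corresponding components have the same $tb$ and $r$. If $\cT(\Lambda)\cong\cT(\Lambda')$, then $S_+\Lambda\cong S_+\Lambda'$. This holds for any orientations of the components of $W(\Lambda)$ and $W(\Lambda')$.
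\end{theorem}

We will follow the solid tori around the components through an isotopy. The Whitehead double keeps the inner torus from becoming thinner, and uniform thickness keeps it from becoming thicker. This fixes the invariants of the cable, which in turn fix those of a core of the outer torus. Write $C_i=C(\Lambda_i)$ and $\cT=\cT(\Lambda)$. Each $K_i$ is uniformly thick by Theorem~\ref{utp}.

\begin{lemma}\label{cablemax}
The knot type of $C_i$ is uniformly thick, and $C_i$ has maximal $tb$.
\end{lemma}

\begin{proof}
The cabling slope is less than $\maxtb(K_i)$, so the first assertion follows from Theorem~\ref{utp}. Any Legendrian representative of the cable lies, as a cable of the core, in a standard neighborhood of a maximal representative of $K_i$. Re-embed this neighborhood as $N(U)$. The cable becomes a torus knot of slope at most $-\frac32$. By Theorem~\ref{torusknots}, its twisting relative to the cabling torus is at most $0$, and this is the twisting of $C_i$.
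\end{proof}

Call a diffeomorphism $\phi$ of $S^3$ \dfn{admissible} if it is smoothly isotopic to the identity relative to $\cT$. We orient the cores of $\phi(N(C_i))$ and $\phi(N(\Lambda_i))$ using $\phi$.

\begin{lemma}\label{whitehead}
If $\phi$ is admissible and $V=\phi(N(C_i))$ has convex boundary, then $V$ has a Legendrian core with the same $tb$ and $r$ as $C_i$.
\end{lemma}

\begin{proof}
Let $t=tb(C_i)$. By Lemma~\ref{cablemax}, $V$ lies concentrically in a standard neighborhood $N$ of slope $t$. Suppose that $V$ has slope less than $t$. By (N2), for large $m$ there is a solid torus $V'$ with $V\subset V'\subset N$ that has two dividing curves of slope $t-1/m$. It is universally tight, because $N$ is.

The unknotted solid tori $\{|z_2|\leq\text{const}\}$ in $S^3$ are universally tight, and after perturbing their boundaries they realize every negative rational slope with two dividing curves. By (N3), there is a contact embedding of $V'$ in $S^3$, possibly reversing coorientation, that has unknotted image and takes the framing $t$ to the Seifert framing. The image of $\cT_i$ is the untwisted Whitehead double of the unknot, which is an unknot. Its self-linking number can be computed on a Seifert surface inside $V$, so it is still $1$. This contradicts the Bennequin inequality.

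Thus $V$ has slope $t$, and a Legendrian divide pushed into $V$ is a core with $tb=t$. By (N1) applied to $N$, all such cores of $V$ have the same rotation number $r(V)$. If two solid tori as in the lemma are concentric, then they share such a core, and so they have the same value of $r(V)$. Lemma~\ref{discrete} now gives $r(V)=r(N(C_i))=r(C_i)$.
\end{proof}

\begin{lemma}\label{cable}
If $\phi$ is admissible, then $V=\phi(N(\Lambda_i))$ has a Legendrian core with the same $tb$ and $r$ as $S_+\Lambda_i$.
\end{lemma}

\begin{proof}
Let $t=tb(\Lambda_i)$. Perturb $\phi(N(C_i))$ to have convex boundary. By Lemma~\ref{whitehead}, $V$ contains a Legendrian $(2,2t-1)$-cable $C$ of its core with the invariants \eqref{cableinv}. It has twisting $0$ along a cabling torus in $V$. We can make this torus convex relative to $C$, and its dividing curves then have slope $t-\frac12$. By (N2), the solid torus that it bounds contains a standard neighborhood of a core $L$ with $tb(L)=t-1$.

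Let $C'$ be a ruling curve of slope $t-\frac12$ on $\partial N(L)$. It has twisting $-1$ along this torus, and $r(C')=2r(L)$ by \cite[Lemma~2.2]{EH05}. Take a convex annulus $\Sigma$ from $C'$ to $C$. Its dividing set consists of one arc with both ends on $C'$ and some essential closed curves. Hence
\[
|r(C)-r(C')|=|\chi(\Sigma_+)-\chi(\Sigma_-)|=1.
\]
So $r(L)$ is $r(\Lambda_i)$ or $r(\Lambda_i)+1$. Since $tb+r$ is always odd, it is the latter.
\end{proof}

To compare these cores as links, we must thicken all the solid tori while keeping them disjoint. The local knots make this possible.

\begin{lemma}\label{thicken}
Let $V_1,\dots,V_n$ be disjoint solid tori whose cores form a link of type $\cL$. Then they lie concentrically in disjoint standard neighborhoods.
\end{lemma}

\begin{proof}
It suffices to thicken one $V_i$ in the complement of the others. Choose $a\in\cA_i$. The complement of the solid tori contains a copy $M_a$ of the exterior of $J_a$, and an annulus outside $M_a$ that joins a meridian on $\partial M_a$ to a meridian on $\partial V_i$. The complement of $M_a$ in $S^3$ is a solid torus of type $J_a$. Since $J_a$ is uniformly thick, we can shrink $M_a$ by a collar so that its complement is a standard neighborhood. Then $\partial M_a$ carries a meridional ruling curve $\mu$ with $tb(\mu)=-1$.

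Enlarge $V_i$ along the annulus until $\mu$ is a meridian on its boundary. The twisting of $\mu$ along this boundary is $-1$, so we can make the boundary convex relative to $\mu$. The dividing set then meets $\mu$ in two points. By tightness, the dividing curves are essential and are not meridians. So there are exactly two of them, and they have integer slope.
\end{proof}

\begin{proposition}\label{recover}
Let $\phi$ be admissible, and suppose that the solid tori $\phi(N(\Lambda_i))$ have convex boundaries. Then they have Legendrian cores that form a link Legendrian isotopic to $S_+\Lambda$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{discrete} to $\bigcup_iN(\Lambda_i)$ and the link $\cT$, obtaining $V^0,\dots,V^k$. Each term is the image of $V^0$ under an admissible diffeomorphism. By Lemma~\ref{cable}, $V^j$ contains a Legendrian link of cores $L^j$ with the invariants of $S_+\Lambda$, and we may take $L^0=S_+\Lambda$. Both $L^j$ and $L^{j+1}$ are links of cores of the larger of $V^j$ and $V^{j+1}$. By Lemma~\ref{thicken}, they are cores of the same disjoint standard neighborhoods. Hence $L^j\cong L^{j+1}$ by (N1).
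\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
After a contact isotopy we may assume that $\cT(\Lambda')=\cT$. The exterior of $\cT$ is the union of three kinds of pieces:
\begin{itemize}
\item the exteriors of the $\cT_i$ in the $N(C_i)$, which are Whitehead link exteriors and so are hyperbolic;
\item the cable spaces between $N(C_i)$ and $N(\Lambda_i)$; and
\item the JSJ pieces of the exterior of $\Lambda$, described in the proof of Lemma~\ref{splittings}.
\end{itemize}
On $\partial N(\Lambda_i)$ the fibers of the cable space have slope $tb(\Lambda_i)-\frac12$, while those on the other side are meridians. So this is the JSJ decomposition, and the same holds for $\Lambda'$. By its uniqueness, there is an admissible $\phi$ taking $N(C_i)$ to $N(C_i')$ and $N(\Lambda_i)$ to $N(\Lambda_i')$ for every $i$, where $C_i'=C(\Lambda_i')$.

We check that $\phi$ respects the orientations of the cores. If $\phi(C_i)$ were oriented opposite to $C'_i$, then Lemma~\ref{whitehead} and (N1) would give $r(C_i)=-r(C_i')$. But these two rotation numbers are equal and odd, by \eqref{cableinv}. So $\phi(C_i)$ is oriented as $C_i'$, and hence $\phi(\Lambda_i)$ is oriented as $\Lambda_i'$.

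By Proposition~\ref{recover}, the $N(\Lambda_i')$ have Legendrian cores that form a link isotopic to $S_+\Lambda$. These cores have the invariants of $S_+\Lambda'$, so by (N1) this link is also isotopic to $S_+\Lambda'$. The orientations of the Whitehead doubles played no role in the argument.
\end{proof}

The decomposition in this proof also shows that $W(\Lambda)$ is prime and non-split, since its exterior is irreducible and all the JSJ pieces that meet the boundary are hyperbolic.

\section{Prescribed Symmetries and Components}\label{sec:proofs}

We now combine the preceding sections to prove the theorems of the introduction.

\subsection{Symmetries}

\begin{proof}[Proof of Theorem~\ref{main}]
We build a colored graph $X$ from $\cP$. There is a color $0$, and there are two further colors $g'$ and $g''$ for each $g\in\cP$. A vertex is a pair consisting of a color and a label. There are vertices $(0,i)$ for $1\leq i\leq n$. For each $g\in\cP$ and each $i$ in its domain, we add two vertices and three edges:
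\[
(0,i)\ \text{---}\ (g',i)\ \text{---}\ (g'',g(i))\ \text{---}\ (0,g(i)).
\]
No edge joins two vertices of the same color. The edges between two given colors match labels by an element of $\cP$, namely some $g$, its inverse, or a restriction of the identity. So every step changes the labels of a monochromatic tuple by applying a single element of $\cP$.

Let $g$ be a partial bijection with domain $\{i_1,\dots,i_k\}$. If $g\in\cP$, then the tuples
\begin{equation}\label{tuples}
\bigl((0,i_1),\dots,(0,i_k)\bigr)\quad\text{and}\quad\bigl((0,g(i_1)),\dots,(0,g(i_k))\bigr)
\end{equation}
are joined by three steps. Conversely, if they are joined by steps, then $g$ is a restriction of a composite of elements of $\cP$, and so $g\in\cP$.

Let $\cM$ be the machine given by Proposition~\ref{simulate}, and apply Proposition~\ref{realize} to it. Set
\[
L=\Lambda(z_{(0,1)},\dots,z_{(0,n)}).
\]
The ordered sublinks of $L$ indexed by $(i_1,\dots,i_k)$ and $(g(i_1),\dots,g(i_k))$ are the links attached to the tuples \eqref{tuples}. So the two propositions give
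\[
\cP(L)=\cP(S_+L)=\cP.
\]
Now put $\Lambda=W(L)$ and $\cT=\cT(L)$. Applying Theorem~\ref{transfer} to sublinks, we find
\[
\cP=\cP(L)\subset\cP(\Lambda)\subset\cP(\cT)\subset\cP(S_+L)=\cP.
\]

The link $L$ has type $\cL_q(K_\cM,\dots,K_\cM)$, so its components can be permuted arbitrarily by smooth isotopies. They all have the same $tb$, so the same pattern and framing are used on each. This proves (1). We saw (2) in Section~\ref{sec:satellite}, except for the value of the genus and the maximality, which follow from the Bennequin inequality. Finally, an isotopy between unoriented sublinks of $\Lambda$ is an oriented isotopy for some choice of orientations. So (3) follows from the last sentence of Theorem~\ref{transfer}.
\end{proof}

\subsection{Realization and Counting}
Here we use a different machine for each component and take $\delta$ very small. A link then exists only when the heights of all its components agree.

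\begin{proof}[Proof of Theorem~\ref{count}]
Choose a finite set $R$ and a map $\sigma\mapsto(\sigma_1,\dots,\sigma_n)$ from $R$ to $Y_1\times\dots\times Y_n$ under which each tuple has as many preimages as $\nu$ prescribes. Let $X_i$ be the disjoint union of an isolated vertex and, for each $y\in Y_i$, the complete graph on $\{y\}\sqcup\{\sigma:\sigma_i=y\}$. Give every vertex the color $0$.

Proposition~\ref{simulate}, with $D=0$ and the same $E$ for all $i$, gives machines $\cM_i$ with states $z_{i,v}$. By its case $n=1$, the states $z_{i,y}$ lie in different components of $\cG(\cM_i)$, and $z_{i,\sigma}$ lies in the component of $z_{i,\sigma_i}$. The graph $\cG(\cM_i)$ does not involve $\delta$, and it is unchanged by small perturbations of the parameters. We keep $b=2E+\frac23$, and we will perturb the machines and choose a new $\delta$.

Call all the parameters $c,e_a,f_a$ of $\cM_i$ \dfn{free}, except for the $f_{p_\sigma}$ with $\sigma\in R$. Perturb the free parameters of all the machines, and choose numbers $\eta_\sigma$ near $E+\frac13$, so that these numbers together with $1$ are linearly independent over $\Q$. By Proposition~\ref{simulate}(1) and (2), we can then adjust each $f_{p_\sigma}$ slightly so that
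\[
w(z_{i,\sigma})=\eta_\sigma\qquad\text{for all } i\text{ and }\sigma.
\]

We claim that these are the only coincidences between heights of different machines. For a state $z$ of $\cM_i$, let $R(z)$ be the set of $\sigma$ such that $f_{p_\sigma}$ contributes to $w(z)$. Regard heights as integer linear forms in the parameters of $\cM_i$. The form
\[
\psi_z=w(z)-\sum_{\sigma\in R(z)}w(z_{i,\sigma})
\]
involves only free parameters, and the value of $w(z)$ is $\psi_z+\sum_{\sigma\in R(z)}\eta_\sigma$. Suppose that $w(z)=w(z')$ for a state $z'$ of $\cM_j$, with $j\neq i$. By linear independence, $\psi_z$ and $\psi_{z'}$ vanish identically and $R(z)=R(z')$. The coefficient of $c$ in $\psi_z$ is $|R(z)|-1$, so $R(z)=\{\sigma\}$ for some $\sigma$. A state is determined by its linear form, so $z=z_{i,\sigma}$ and $z'=z_{j,\sigma}$. This proves the claim.

Linear independence also shows that $b-w(z)-w(z')$ is never zero. Choose $0<\delta<b$ smaller than every nonzero difference of heights. For later use, take it so small that
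\begin{equation}\label{opposite}
|b-w(z)-w(z')|>\delta\qquad\text{for all states } z,z'.
\end{equation}
The family $\cM_1,\dots,\cM_n$ is now generic. The vertices of $\cG(\cM_1,\dots,\cM_n)$ are exactly the tuples $(z_{1,\sigma},\dots,z_{n,\sigma})$ for $\sigma\in R$. Any two of them differ in all $n\geq2$ entries, so there are no edges.

Apply Proposition~\ref{realize}, and put $\cL=\cL_q(K_{\cM_1},\dots,K_{\cM_n})$ and $\Lambda_{i,y}=\Lambda(z_{i,y})$. These knots satisfy (1). By Theorem~\ref{classification}, the representatives of $\cL$ with the given invariants correspond bijectively to the elements of $R$. The $i$th component of the representative $\sigma$ is $\Lambda(z_{i,\sigma})\cong\Lambda_{i,\sigma_i}$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transreal}]
Carry out the preceding construction with $\nu$ the indicator function of $R$. Take the scaling factor in the proof of Proposition~\ref{realize} so large that \eqref{opposite} gives
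\begin{equation}\label{opposite2}
|b+1-w(z)-w(z')|>\delta+1
\end{equation}
for the final integer parameters. Let $\cT_{i,y}=\cT(\Lambda_{i,y})$. For fixed $i$, these knots are pairwise non-isotopic by Theorem~\ref{transfer} and Proposition~\ref{realize}. The link type is the satellite of $\cL$ with the patterns and framings of Section~\ref{sec:satellite}. Every tuple in $R$ is realized, by applying the satellite construction to a link from Theorem~\ref{count}.

Conversely, let $\cT$ be a transverse link of this type with $\cT_i\cong\cT_{i,y_i}$ for all $i$. Its components lie in disjoint companion solid tori $V_i$, with convex boundaries, whose oriented cores form a link of type $\cL$. Fix $i$, ignore the other components, and identify $\cT_i$ with $\cT_{i,y_i}$ by a contact isotopy. By uniqueness of the JSJ decomposition of the exterior of this knot, $V_i$ is isotopic to $N(\Lambda_{i,y_i})$ relative to $\cT_i$. Proposition~\ref{recover} with $n=1$ shows that $V_i$ has a Legendrian core isotopic to $S_+\Lambda_{i,y_i}$ or to its reverse. Together, these cores form a Legendrian representative $L$ of $\cL$.

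Suppose that the $j$th core is reversed and the $i$th is not. By Theorem~\ref{classification}, the configuration graph for the invariants of $L$ has a vertex. The rotation numbers of the peaks of a torus knot are symmetric about $0$. So by \eqref{stabrho}, at this vertex
\[
\rho_i=b+1-2w(z),\qquad \rho_j=-\bigl(b+1-2w(z')\bigr)
\]
for some states $z$ and $z'$. Then the inequality $|\rho_i-\rho_j|\leq2(\delta+1)$ from \eqref{ineq} contradicts \eqref{opposite2}.

Thus either no core is reversed or all are. The link type $\cL$ is unchanged by reversing all its components, so we may assume the former. By Proposition~\ref{realize}, $L\cong S_+\Lambda(z_{1,\sigma},\dots,z_{n,\sigma})$ for some $\sigma\in R$. Comparing components gives $S_+\Lambda_{i,\sigma_i}\cong S_+\Lambda_{i,y_i}$, and so $\sigma_i=y_i$ by the same proposition. Hence $(y_1,\dots,y_n)\in R$.
\end{proof}

\end{document}
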